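\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\Supp}{Supp}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\DD}{\mathbb D}
\newcommand{\Dy}{\mathcal D}
\newcommand{\Bx}{\mathcal B}
\newcommand{\Sp}{\mathrm S}
\newcommand{\eu}{\mathrm e}
\newcommand{\iu}{\mathrm i}
\newcommand{\step}[2]{\par\medskip\noindent\textit{Step #1: #2. --- }}

\title[Conformal capacity and null-controllability]{Conformal capacity and null-controllability of weakly dissipative fractional heat equations}
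\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the equation $\partial_tf+|D_x|^sf=\mathbf 1_\omega u$ on $\R^n$, with $n\geq2$ and $0<s\le1$. Alphonse and Koenig related its null-controllability to the thickness of $\omega$ at small scales. We show that no lower bound on the thickness can characterize it, and that the relevant property is thickness that survives the removal of sets of small conformal capacity. Let $\omega$ be any measurable set, and let $\beta$ be the best exponent for which $\omega$ keeps, after such a removal, a density $\exp(-Cr^{-\beta})$ in every ball of radius $r$. If $s<\beta/(1+\beta)$, null-controllability fails in every time. If $s>\beta/(1+\beta)$, it holds in every time after an arbitrarily small smooth deformation of $\omega$, and on the torus after almost every such deformation. The deformation cannot be omitted when $n\geq3$. It can be omitted if the conformal capacity is replaced by the $p$-capacity with $p<2$. For ordinary thickness, the sharp exponent up to small deformations is $ns/(n-s)$, including in the critical case $s=1$.
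\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
This paper is about the fractional heat equation
\begin{equation}\label{eq-E}\tag{$E_s$}
\begin{cases}
\partial_tf(t,x)+|D_x|^sf(t,x)=\mathbf 1_\omega u(t,x),\quad t>0,\ x\in\R^n,\\
f(0,\cdot)=f_0\in L^2(\R^n),
\end{cases}
\end{equation}
where $|D_x|^s=(-\Delta)^{s/2}$ and $\omega\subset\R^n$ is measurable. Throughout, $n\geq2$. We ask which sets $\omega$ allow every solution to be steered to zero.

\begin{definition}
The equation \eqref{eq-E} is \emph{null-controllable} from $\omega$ in time $T$ if for each $f_0$ some $u\in L^2((0,T)\times\omega)$ gives $f(T,\cdot)=0$. If this holds for every $T>0$, we call $\omega$ a \emph{control set} for \eqref{eq-E}.
\end{definition}

For $s>1$, the control sets are the \emph{thick} sets, those for which $\inf_x\Leb(\omega\cap B(x,r))>0$ for some $r>0$ \cite{EV,WWZZ,AB}. For $s\le1$, thickness still characterizes rapid stabilization \cite{AM}, but null-controllability is more demanding. Koenig \cite{Ko} proved that it requires $\omega$ to be dense when $s<1$; see \cite{HK} for $s=1$ in dimension one. The first positive results in this regime are due to Alphonse and Koenig \cite{AK}, who introduced the following notion.

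\begin{definition}
Let $\gamma\colon(0,r_0]\to(0,1]$. The set $\omega$ is \emph{thick with respect to} $\gamma$ if $\Leb(\omega\cap B(x,r))\geq\gamma(r)\Leb(B(x,r))$ for all $x\in\R^n$ and $r\le r_0$. We say that it is \emph{thick of order} $\alpha>0$ if this holds with $\gamma(r)=\exp(-Cr^{-\alpha})$ for some $C,r_0>0$.
\end{definition}

They proved that a set which is thick of some order $\alpha<s$ is a control set, and that for $s<1$ null-controllability implies thickness of order $2s/(1-s)$. They left the critical case $s=1$ open. One might expect some rate between these two bounds to be necessary and sufficient. We will see that there is no such rate in dimension $n\geq2$: it matters how the mass of $\omega$ is spread inside each small ball.

\subsection{Main results}
We require that $\omega$ remain thick when a set of small capacity is removed from it.

\begin{definition}\label{def-pthick}
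Let $p\in[1,\infty)$ and $\gamma\colon(0,r_0]\to(0,1]$. The set $\omega$ is \emph{$p$-thick with respect to} $\gamma$ if there is $\epsilon>0$ such that, for all $x\in\R^n$, all $r\le r_0$ and every real Lipschitz function $\phi$ vanishing outside $B(x,2r)$,
\begin{equation}\label{eq-pthick}
\int|\nabla\phi|^p\le\epsilon r^{n-p}\quad\Longrightarrow\quad\Leb\big(\omega\cap B(x,r)\cap\{\phi<1\}\big)\geq\gamma(r)\Leb(B(x,r)).
\end{equation}
It is \emph{$p$-thick of order} $\beta>0$ if one can take $\gamma(r)=\exp(-Cr^{-\beta})$. When $p=n$ we say \emph{conformally thick}. We set
\[
\beta(\omega)=\inf\{\beta>0:\ \omega\text{ is conformally thick of order }\beta\}\in[0,\infty].
\]
\end{definition}

Taking $\phi=0$ shows that $p$-thickness implies thickness. The condition becomes stronger as $p$ decreases. The exponent $\beta(\omega)$ is invariant under bi-Lipschitz maps (Lemma~\ref{lem-bilip}). Null-controllability, on the other hand, can be destroyed by an arbitrarily small smooth deformation of $\omega$ when $n\geq3$ (Theorem~\ref{thm-sharp}). Our main sufficient condition therefore allows such a deformation, which we draw at random.

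\begin{definition}\label{def-Phi}
Let $\Dy_l$ be the family of half-open dyadic cubes of side $2^{-l}$. Fix $\psi\in C_c^\infty((-1,1)^n)$ equal to $1$ on $[-\frac12,\frac12]^n$. For $Q\in\Dy_l$ with center $c_Q$, put $\psi_Q(x)=\psi(2^l(x-c_Q))$. The \emph{random deformation} of size $\kappa>0$ is
\[
\Phi(x)=x+\kappa\sum_{l\geq0}\frac1{l!}\sum_{Q\in\Dy_l}\psi_Q(x)X_Q,
\]
where the $X_Q$ are independent and uniform in $[-1,1]^n$. In the \emph{periodic} random deformation, the $X_Q$ are drawn for $Q\subset[0,1)^n$ and extended $\Z^n$-periodically.
\end{definition}

Every realization satisfies $\|\Phi-\mathrm{id}\|_{C^k(\R^n)}\le C_k\kappa$ for all $k$. We always take $\kappa$ so small that $\Phi-\mathrm{id}$ is bounded by $1$ and $\frac12$-Lipschitz, whatever the $X_Q$. Then $\Phi$ is a smooth diffeomorphism. Apart from this, $\kappa>0$ is arbitrary.

\begin{theorem}\label{thm-generic}
Let $\omega\subset\R^n$ be measurable, with $\beta(\omega)<\infty$. There is a realization of $\Phi$ such that $\Phi(\omega)$ is a control set for \eqref{eq-E} whenever
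\[
\frac{\beta(\omega)}{1+\beta(\omega)}<s\le1.
\]
If $\omega$ is $\Z^n$-periodic, the periodic random deformation has this property almost surely.
\end{theorem}

Under a stronger capacity condition no deformation is needed.

\begin{theorem}\label{thm-det}
If $\omega$ is $p$-thick of order $\beta$ for some $p\in[1,2)$, then $\omega$ is a control set for \eqref{eq-E} whenever $\beta/(1+\beta)<s\le1$.
\end{theorem}

The necessary condition matches Theorem~\ref{thm-generic}.

\begin{theorem}\label{thm-nec}
Let $0<s<1$. If \eqref{eq-E} is null-controllable from $\omega$ in some time $T$, then for some $r_0>0$ the set $\omega$ is conformally thick with respect to
\[
\gamma(r)=\exp\big(-C_{n,s}\,T^{1/(1-s)}\,r^{-s/(1-s)}\big),\qquad 0<r\le r_0.
\]
For $s=1$, every control set is conformally thick with respect to some positive function $\gamma$.
\end{theorem}

Together, Theorems~\ref{thm-generic} and~\ref{thm-nec} determine how much dissipation a given geometry requires.

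\begin{cor}\label{cor-crit}
For a thick set $\omega$, let $s_c(\omega)$ be the infimum of the $s>0$ for which \eqref{eq-E} is null-controllable from $\omega$ in some time. Then $\omega$ is a control set for every $s>s_c(\omega)$, and
\[
\min_\Psi\,s_c(\Psi(\omega))=\frac{\beta(\omega)}{1+\beta(\omega)},
\]
where the right-hand side is $1$ if $\beta(\omega)=\infty$. The minimum is over all bi-Lipschitz homeomorphisms $\Psi$ of $\R^n$. It is attained by diffeomorphisms arbitrarily close to the identity in $C^\infty$.
\end{cor}

For ordinary thickness, the resulting threshold depends on the dimension.

\begin{theorem}\label{thm-thick}
Let $0<s\le1$.
\begin{enumerate}
\item If $\omega$ is thick of order $\alpha<ns/(n-s)$, then $\Phi(\omega)$ is a control set for \eqref{eq-E} for some realization of $\Phi$, and almost surely in the periodic case.
\item For every $\alpha>ns/(n-s)$ there is a periodic open set, thick of order $\alpha$, no bi-Lipschitz image of which is a control set. If $s<1$, null-controllability from these images fails in every time.
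\end{enumerate}
\end{theorem}

Since $ns/(n-s)\to s$ as $n\to\infty$, the exponent $s$ in the sufficient condition of \cite{AK} is the best one that does not depend on the dimension. Our last result explains the form of the previous statements. We read $s/(1-s)$ as $\infty$ when $s=1$.

\begin{theorem}\label{thm-sharp}
Let $0<s\le1$.
\begin{enumerate}
\item There are open sets $\omega_1,\omega_2$ such that $\omega_1$ is a control set, $\omega_2$ is not, and for all small $r$,
\[
\inf_x\Leb(\omega_1\cap B(x,r))<\inf_x\Leb(\omega_2\cap B(x,r)).
\]
\item If $n\geq3$, there are $\beta<s/(1-s)$ and an open set which is $p$-thick of order $\beta$ for every $p>2$ but is not a control set. Thus $\Phi$ cannot be omitted in Theorem~\ref{thm-generic}, and Theorem~\ref{thm-det} is false for $p>2$.
\item There is a control set which is not $p$-thick for any $p<n$ and any $\gamma$. Thus Theorem~\ref{thm-nec} is false for $p<n$.
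\end{enumerate}
\end{theorem}

\begin{remark}
Two questions remain. We do not decide the endpoint $s=\beta(\omega)/(1+\beta(\omega))$ in general. Also, in the plane, $2$-thickness is necessary and $p$-thickness with $p<2$ is sufficient, and we do not know whether the deformation is needed at $p=n=2$.
\end{remark}

\begin{remark}
Here is why the conformal capacity appears. Observing a solution on $(0,T)\times\omega$ amounts to observing many powers $\Delta^jf$ on $\omega$ (Section~\ref{sec-spec}). Making all of them vanish to order $k$ at a point costs only about $k^{n-1}$ linear conditions for each $j$, which is the dimension of the harmonic polynomials of degree less than $k$. It gains a factor $r^k$ on a ball of radius $r$. The price of hiding from that ball is therefore proportional to $(\log1/r)^{1-n}$, and so is its conformal capacity.

For the converse, we select a tree of points in $\omega$ and treat their displacements as complex parameters. For two special values of the parameters, the points form product sets on which interpolation is explicit. These values are far too large to come from a diffeomorphism. We transfer the estimate from them to small random values by means of determinants.
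\end{remark}

\begin{remark}
Several ideas come from earlier work. We use the Lebeau--Robbiano method \cite{LR} in Miller's telescoping form \cite{Mi}. Theorem~\ref{thm-det} combines the harmonic lifting of \cite{JL} with a theorem of Foster and Gallegos \cite{FG}, which extends one of Malinnikova \cite{Mal}. Propagation of smallness and Hausdorff contents were used to observe the classical heat equation from thin sets in \cite{BM,GLMO,HWW,Xi}. Section~\ref{sec-nec} produces small analytic functions by comparing Kolmogorov entropies, in the spirit of Eroshkin \cite{Er}. A link between the conformal energy and pluripolarity was found by Labutin \cite{La}. The labelling of points in Section~\ref{sec-suff} is inspired by the maps onto cubes of Keleti, M\'ath\'e and Zindulka \cite{KMZ}.
\end{remark}

\subsection*{Notation}
We write $\|f\|=\|f\|_{L^2(\R^n)}$ and $\|f\|_\omega=\|f\|_{L^2(\omega)}$. The spaces $PW_\lambda$ and $\mathcal A_\lambda$ consist of the $f\in L^2(\R^n)$ with $\widehat f$ supported in $\{|\xi|\le\lambda\}$ and in $\{\lambda/4\le|\xi|\le\lambda\}$ respectively. The closed polydisc of $\C^n$ with center $x$ and radius $r$ is $\DD(x,r)$. Positive constants $c,C$ may change from line to line. For $a<b$, the \emph{logarithmic cutoff} $\phi$ between $B(x,a)$ and $B(x,b)$ equals $1$ on the first ball, vanishes outside the second, and is affine in $\log|\cdot-x|$ in between. It satisfies
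\begin{equation}\label{eq-logcut}
\int|\nabla\phi|^n=c_n(\log(b/a))^{1-n}.
\end{equation}

\section{A spectral estimate of Kalman type}\label{sec-spec}

By duality \cite[Theorem 2.44]{Co}, null-controllability in time $T$ is equivalent to
\begin{equation}\label{eq-obs}
\|\eu^{-T|D_x|^s}g\|^2\le C\int_0^T\|\eu^{-t|D_x|^s}g\|_\omega^2\,\mathrm dt,\qquad g\in L^2(\R^n).
\end{equation}
We compare \eqref{eq-obs} with an estimate that involves only local operators and does not depend on $s$. In this section $0<s\le1$.

\begin{definition}
Let $\lambda>0$ and let $m\geq1$ be an integer. The set $\omega$ satisfies $\Sp(\lambda,m)$ if
\[
\|f\|\le\eu^m\max_{0\le j\le m}\|(\lambda^{-2}\Delta)^jf\|_\omega\qquad\text{for all }f\in\mathcal A_\lambda.
\]
\end{definition}

\begin{prop}\label{prop-obs-to-S}
If \eqref{eq-E} is null-controllable from $\omega$ in time $T$, then $\Sp(\lambda,m)$ holds for all large $\lambda$ and all $m\geq20T\lambda^s$.
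\end{prop}

\begin{proof}
The function $z\mapsto\exp(-t\lambda^sz^{s/2})$ is holomorphic and bounded by $1$ on $\{|z-1|<1\}$, so it equals $\sum_ia_i(1-z)^i$ with $|a_i|\le1$. For $z=|\xi|^2/\lambda^2\in[1/16,1]$, the terms with $i>m$ contribute at most $16\eu^{-m/16}$. The others form a polynomial in $z$ whose coefficients have $\ell^1$ norm at most $2^{m+1}$. For $f\in\mathcal A_\lambda$, \eqref{eq-obs} thus gives
\[
\eu^{-m/20}\|f\|\le\eu^{-T\lambda^s}\|f\|\le C2^m\max_{j\le m}\|(\lambda^{-2}\Delta)^jf\|_\omega+C\eu^{-m/16}\|f\|.
\]
For large $\lambda$ the last term is absorbed. We conclude because $\log2+1/20<1$.
\end{proof}

\begin{prop}\label{prop-S-to-obs}
Let $\omega$ be thick and $0<b<s$. If for some $C_0>0$ the estimate $\Sp(\lambda,\lceil C_0\lambda^b\rceil)$ holds for all large $\lambda$, then $\omega$ is a control set for \eqref{eq-E}.
\end{prop}

\begin{proof}
Say the estimate holds for $\lambda\geq\lambda_0\geq1$. Fix $a$ with $\max(b,s/2)<a<s$. For large $\Lambda$ and $f\in PW_\Lambda$, set
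\[
d=\lfloor\Lambda^a\rfloor,\qquad\mathcal O(f)=\max_{0\le i\le d}\|\eu^{-i\Lambda^{-s}|D_x|^s}f\|_\omega,\qquad v(\mu)=\big(1-\eu^{-(\mu/\Lambda)^s}\big)^{1/2}.
\]

\step{1}{Filters}
Let $1\le m\le d$, and let $G\in C^m([-1,1])$ be real and even, with $|G|\le1$. Its best uniform approximation by polynomials of degree at most $2d$ is even and bounded by $2$. By Jackson's theorem \cite[Chapter 4]{Ch}, the error is at most $(C/d)^m\|G^{(m)}\|_\infty$. Write this approximation as $P(1-v^2)$. The polynomial $P$ has degree at most $d$ and is bounded by $2$ on $[0,1]$, so its coefficients are bounded by $C^d$. Hence
\begin{equation}\label{eq-filter}
\|G(v(|D_x|))f\|_\omega\le C^d\mathcal O(f)+(C/d)^m\|G^{(m)}\|_\infty\|f\|.
\end{equation}

\step{2}{Summing over frequencies}
Let $\lambda_0\le\lambda\le3\Lambda$, $m=\lceil C_0\lambda^b\rceil$ and $\theta=(\lambda/\Lambda)^{s/2}$. Then $m\le d$, and $m/(\theta d)\le C\Lambda^{-c}$ by the choice of $a$. The values of $v$ at $\lambda/4$, $\lambda/3$, $2\lambda/3$ and $\lambda$, and the gaps between these values, are all comparable to $\theta$. So there is a smooth cutoff $0\le\chi\le1$, supported in $I=[v(\lambda/4),v(\lambda)]$ and equal to $1$ on $[v(\lambda/3),v(2\lambda/3)]$, with $|\chi^{(k)}|\le(Cm/\theta)^k$ for $k\le m$ \cite[Theorem 1.4.2]{Ho}.

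The inverse function of $v$ is
\[
\mu(v)=\Lambda v^{2/s}\big(-v^{-2}\log(1-v^2)\big)^{1/s}.
\]
It is holomorphic and bounded by $C\lambda$ within complex distance $c\theta$ of $I$. By the Cauchy and Leibniz formulas, for $j\le m$ the function $G_j(v)=\chi(|v|)(\mu(|v|)/\lambda)^{2j}$ satisfies $|G_j|\le1$ and $|G_j^{(m)}|\le(Cm/\theta)^m$. Now $g=\chi(v(|D_x|))f$ belongs to $\mathcal A_\lambda$, and $(-\lambda^{-2}\Delta)^jg=G_j(v(|D_x|))f$. By $\Sp(\lambda,m)$ and \eqref{eq-filter},
\begin{equation}\label{eq-dyadic}
\|g\|\le C^d\mathcal O(f)+\Big(\frac{Cm}{\theta d}\Big)^m\|f\|\le C^d\mathcal O(f)+C\Lambda^{-c}\|f\|.
\end{equation}

For the low frequencies, take an even cutoff $G$ equal to $1$ on $[0,v(\lambda_0/3)]$ and to $0$ beyond $v(\lambda_0)$, with $|G'|\le C\Lambda^{s/2}$. Then $g=G(v(|D_x|))f\in PW_{\lambda_0}$. Since $\omega$ is thick, the Logvinenko--Sereda theorem \cite{Kov} gives $\|g\|\le C\|g\|_\omega$. By \eqref{eq-filter} with $m=1$, this $g$ also obeys the final bound of \eqref{eq-dyadic}. We add these estimates over the $O(\log\Lambda)$ values $\lambda=2^i\lambda_0\le3\Lambda$ and absorb the errors. For large $\Lambda$,
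\begin{equation}\label{eq-sampled}
\|f\|\le\eu^{C\Lambda^a}\mathcal O(f),\qquad f\in PW_\Lambda.
\end{equation}

\step{3}{Telescoping}
Let $A\geq2$, let $\tau>0$ be small, and put $\Lambda=\Lambda(\tau)=(A/\tau)^{1/(s-a)}$. Then $d\Lambda^{-s}\le\tau/2$ and $\tau\Lambda^s=A\Lambda^a$. Let $g(t)=\eu^{-t|D_x|^s}g(0)$. For $t\geq\tau/4$, the distance from $g(t)$ to $PW_\Lambda$ is at most $\eu^{-A\Lambda^a/4}\|g(0)\|$. Apply \eqref{eq-sampled} to the projection of $g(t)$ on $PW_\Lambda$, square, and average over $t\in[\tau/4,\tau/2]$. Since $1/\tau\le\Lambda$, we get, with $C'$ independent of $A$,
\[
\eu^{-C'\Lambda^a}\|g(\tau)\|^2\le\int_0^\tau\|g(t)\|_\omega^2\,\mathrm dt+\eu^{-A\Lambda^a/2}\|g(0)\|^2.
\]
Set $F(\tau)=\exp(-C'\Lambda(\tau)^a)$ and fix $A\geq2^{1+a/(s-a)}C'$. Then
\[
F(\tau)\|g(\tau)\|^2-F(\tau/2)\|g(0)\|^2\le\int_0^\tau\|g(t)\|_\omega^2\,\mathrm dt.
\]
Applying this on each interval $[2^{-i-1}T,2^{-i}T]$, $i\geq0$, and summing gives \eqref{eq-obs} for small $T$, hence for all $T$.
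\end{proof}

\section{Sufficient conditions}\label{sec-suff}

We prove Theorem~\ref{thm-generic} in the first three subsections and Theorem~\ref{thm-det} in the last one.

\subsection{Two lemmas on holomorphic functions}
Fix an integer $J\geq2$. The integer $q$ will be large. Constants may depend on $J$ but never on $q$. Put $K=q^J$ and $k=q^{J-1}$, so that $k^{Ck}=\eu^{o(K)}$ as $q\to\infty$. Let $\delta_1=1/2$ and $\delta_i=2^{-q^i}$ for $2\le i\le J$. Our model configurations are
\[
\mathcal C=\Big\{\sum_{i=1}^J\frac{\delta_i\sigma_i}q:\ \sigma_i\in\{0,\dots,q-1\}\Big\}\subset[0,1],\qquad Y_\iota=\mathcal C^{n-1}\times\{\iota2^{-K/2}\},\quad\iota\in\{0,1\}.
\]

\begin{lemma}\label{lem-model}
Let $q$ be large, let $g$ be entire, and let $M=\sup_{\DD(0,10)}|g|$. Then
\[
\sup_{[-1,1]^n}|g|\le\eu^{CqK}\max_{j\le k}\ \max_{Y_0\cup Y_1}|\Delta^jg|+2^{-k}M.
\]
\end{lemma}

\begin{proof}
Call the double maximum $\eta$. The set $\mathcal C$ has $K$ points. Given $x\in\mathcal C$, at most $q^{J-i+1}$ points first differ from $x$ at the $i$-th digit, and they are at distance at least $\delta_i/2q\geq\eu^{-Cq^i}$ from $x$. So $\prod_{x'\neq x}|x-x'|\geq\eu^{-CqK}$. Let $\mathcal L$ be Lagrange interpolation at the nodes $\mathcal C$, and $\mathcal R=\mathrm{id}-\mathcal L$. For $h$ entire on $\C$ and $|z|\le2$, the formulas of Lagrange and Hermite give
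\[
|\mathcal Lh(z)|\le\eu^{CqK}\max_{\mathcal C}|h|,\qquad|\mathcal Rh(z)|=\Big|\frac1{2\pi}\oint_{|\zeta|=9}\prod_{x\in\mathcal C}\frac{z-x}{\zeta-x}\,\frac{h(\zeta)}{\zeta-z}\,\mathrm d\zeta\Big|\le2^{-K}\sup_{|\zeta|=9}|h|.
\]
All derivatives of $g$ of order at most $2k+2$ are bounded by $k^{Ck}M$ on $\DD(0,9)$. We interpolate in each of the first $n-1$ variables and expand $\mathcal L_1\cdots\mathcal L_{n-1}=\prod_i(\mathrm{id}-\mathcal R_i)$. For $j\le k$, $|z_1|,\dots,|z_{n-1}|\le2$ and $z_n\in\{0,2^{-K/2}\}$, this gives
\[
|\Delta^jg(z)|\le\eu^{CqK}\eta+k^{Ck}2^{-K}M.
\]
Write $\partial_n^{2j}=(\Delta-\Delta')^j$, where $\Delta'$ is the Laplacian in the first $n-1$ variables. By Cauchy's estimates, $\partial_n^{2j}g$ obeys a bound of the same form on $[-1,1]^{n-1}\times\{0,2^{-K/2}\}$. The difference quotient between the two heights approximates $\partial_n^{2j+1}g(\cdot,0)$ within $k^{Ck}2^{-K/2}M$. Hence
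\[
|\partial_n^ig|\le\eu^{CqK}\eta+k^{Ck}2^{-K/2}M\quad\text{on }[-1,1]^{n-1}\times\{0\},\qquad i\le2k+1.
\]
Finally we expand $g$ in powers of $x_n$. For $|x_n|\le1$, the terms of order greater than $2k+1$ contribute at most $10^{-2k}M$.
\end{proof}

The second lemma carries a lower bound from one point to most points of a much smaller box. The number of variables enters only through its logarithm. The end of the proof adapts the reduction to segments of Brudnyi and Ganzburg \cite{BG}.

\begin{lemma}\label{lem-transfer}
Let $F$ be holomorphic with $|F|\le1$ on $\{z\in\C^d:|z|_\infty<7\}$. Let $t_1,\dots,t_d>0$, $\Gamma\geq2$ and $A>0$. Assume that $|F(z^*)|\geq\eu^{-A}$ at a real point $z^*$ with $|z_i^*|\le6\eu^{-t_i}$ for all $i$. Let $z$ be uniformly distributed in $\prod_i[-a_i,a_i]$, where $6\eu^{-\Gamma t_i}\le a_i\le1/2$. Then, with an absolute constant $C$,
\[
\mathbb P\big(\log|F(z)|<-C\Gamma A\log(d/\eta)\big)\le\eta,\qquad0<\eta\le1/2.
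\]
\end{lemma}

\begin{proof}
The function $g(\zeta)=F((z_i^*\eu^{(1-\zeta)t_i})_i)$ is holomorphic and bounded by $1$ on the right half-plane, and $|g(1)|\geq\eu^{-A}$. In the half-plane slit along $[\Gamma,2\Gamma]$, the harmonic measure of the slit at the point $1$ is at least $c/\Gamma$, by scaling and Hopf's lemma. By the two-constants theorem, $|g|\geq\eu^{-C\Gamma A}$ somewhere on the slit. Thus $|F(z')|\geq\eu^{-C\Gamma A}$ for some $z'\in\prod_i[-a_i,a_i]$.

For any $z$ in this box, $h(t)=F(z+t(z'-z))$ is holomorphic and bounded by $1$ for $|t-1|\le6$, and $h(1)=F(z')$. By Cartan's minimum modulus theorem \cite[Chapter I, Theorem 11]{Le}, for $0<\epsilon\le1/2$ we have $\log|h(t)|\geq-C\Gamma A\log(1/\epsilon)$ for all $t\in[0,1]$ outside a set of measure at most $\epsilon$. Let $E$ be the subset of the box where $\log|F|<-C\Gamma A\log(1/\epsilon)$. Take $t$ uniform in $[0,\eta/2d]$ and independent of $z$, and let $\tilde z=z+t(z'-z)$. Then $\mathbb P(\tilde z\in E)\le2d\epsilon/\eta$. Given $t$, the point $\tilde z$ is uniform in a sub-box of relative volume $(1-t)^d\geq1-\eta/2$. Hence $\mathbb P(z\in E)\le\eta/2+2d\epsilon/\eta$, and we choose $\epsilon=\eta^2/4d$.
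\end{proof}

\subsection{Sampling polynomials on the deformed set}\label{sec-sampling}
Let $\omega$ be conformally thick of order $\beta$, and assume also $J>17\beta$. Constants may now depend on $\omega$, $\beta$ and $\kappa$. Besides $K=q^J$ and $k=q^{J-1}$, we use the integers
\[
N=q^{J+6},\qquad H=q^{16},\qquad l_i=q^{i+1}\quad(1\le i\le J),\qquad l_*=q^{J+7},
\]
and the three lengths
\[
R=\frac1{2\lceil q^{J/\beta-17}\rceil},\qquad\varrho=\frac RH,\qquad r=\frac\varrho{10q}.
\]
Since $r$ is comparable to $q^{-J/\beta}$, we have $\gamma(r)\geq\eu^{-CK}$.

We tile each unit cube of the lattice $\Z^n$ by closed cubes of side $2R$, called \emph{boxes}. We tile each box by $H^n$ cubes of side $2\varrho$, called \emph{cells}. A cube $Q\in\Dy_{l_*}$ is \emph{heavy} if $\Leb(\omega\cap Q)\geq2^{-l_*}\Leb(Q)$, and $Z$ is the set of centers of heavy cubes. A box $\Bx$ is \emph{good} if every polynomial $P$ of degree at most $N$ satisfies
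\begin{equation}\label{eq-good}
\sup_\Bx|P|\le\eu^{N/q}\max\big\{|(\varrho^2\Delta)^jP(y)|:\ j\le k,\ y\in\Phi(Z)\cap\Bx\big\},
\end{equation}
with $\max\emptyset=0$. Only finitely many points of $Z$ can be sent into the closed set $\Bx$, and their images depend continuously on $(X_Q)_Q$. So this event is closed in the product topology.

\begin{prop}\label{prop-good}
For each $A>0$ and all large $q$, every box is good with probability at least $1-q^{-A}$. The same holds for the periodic random deformation.
\end{prop}

\begin{proof}
Fix a box $\Bx$ with center $x_\Bx$.

\step{1}{Rounds}
We condition on the $X_Q$ of generation less than $l_1$. Let $\Phi^c$ be the diffeomorphism obtained by setting all other $X_Q$ to zero. Then $|\Phi-\Phi^c|\le C/l_1!\le r$. In each cell of $\Bx$ we choose $q$ disjoint balls $B(y,10r)$ and number them from $1$ to $q$. To each we associate the ball $B=B((\Phi^c)^{-1}(y),r)$. Since $\Phi^c(2B)\subset B(y,3r)$, the doubled balls $2B$ are disjoint, and $\Phi(2B)$ lies in the corresponding cell whatever the remaining $X_Q$. \emph{Round} $\nu$ consists of the balls $B$ numbered $\nu$, one for each cell.

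\step{2}{A tree of points in each ball}
Fix one ball $B$, and let $Z_B$ be the set of centers of the heavy cubes that meet $B$. The other cubes of $\Dy_{l_*}$ contain a part of $\omega\cap B$ of measure at most $2^{-l_*}\Leb(2B)<\gamma(r)\Leb(B)$.

Suppose $Z_B$ is covered by dyadic cubes $Q$ that meet it, of generations $l(Q)\in\{l_1,\dots,l_J\}$. Let $\phi$ be the maximum of the logarithmic cutoffs between $B(c_Q,\sqrt n2^{-l(Q)})$ and $B(c_Q,r/2)$. It vanishes outside $2B$ and equals $1$ on the heavy cubes that meet $B$. By \eqref{eq-pthick} and \eqref{eq-logcut}, $\sum_Ql(Q)^{1-n}\geq c$. Frostman's lemma on a finite tree, that is, the max-flow min-cut theorem, now gives a measure $\mu$ on $Z_B$ with
\[
\mu(Z_B)\geq c_0,\qquad\mu(Q)\le l_i^{1-n}\quad\text{for }Q\in\Dy_{l_i},\ 1\le i\le J.
\]
Sort the cubes $2^{-l}(a+[0,1)^n)$ into $2^n$ classes according to $a\in\Z^n$ modulo $2$. Restricting $\mu$ and dividing $c_0$ by $2^{nJ}$, we may assume that for each $i$ the cubes of $\Dy_{l_i}$ charged by $\mu$ belong to one class. For such a cube $Q$, the function $\psi_Q$ equals $1$ on $Q$, vanishes on the other charged cubes of its generation, and is supported in $2B$.

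Let $\Sigma=\{0,\dots,q-1\}^{n-1}$ and $\mu_i=c_0(2q^{n-1})^{-i}$. For large $q$ we have $l_i^{1-n}\le\mu_i$. We construct sets $G_w$ for the words $w\in\Sigma^i$, $i\le J$, with $\mu(G_w)\geq\mu_i$, starting from $G_\emptyset=\R^n$. Given $w\in\Sigma^{i-1}$, collect charged cubes of $\Dy_{l_i}$ contained in $G_w$ until their mass reaches $\mu_i$. That mass is then at most $2\mu_i$. Since $\mu_{i-1}=2\mu_iq^{n-1}$, this can be done $q^{n-1}$ times with distinct cubes, which gives disjoint sets $G_{w\sigma}\subset G_w$ for $\sigma\in\Sigma$.

For $w\in\Sigma^J$ choose $x_w\in G_w\cap\Supp\mu$, and let $Q_i(w)$ be the cube of $\Dy_{l_i}$ containing $x_w$. We call these cubes \emph{active}. The cube $Q_i(w)$ determines the letters $w_1,\dots,w_i$. In particular $Q_J(w)$ contains no selected point other than $x_w$.

\step{3}{Displacements as parameters}
We do this in every ball $B$, and then condition on all the $X_Q$ with $Q$ not active. Let $\Phi_0$ be the map obtained by setting the active $X_Q$ to zero. In the target space we use the coordinates $(y-x_\Bx)/\varrho$. The box becomes $[-H,H]^n$, the cells become translates of $[-1,1]^n$, and $\varrho^2\Delta$ becomes $\Delta$. Put $\Theta=(\Phi_0-x_\Bx)/\varrho$. The point $\Phi(x_w)$ has coordinates
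\[
y_w(z)=\Theta(x_w)+\sum_{i=1}^Jz_{Q_i(w)},\qquad\text{where } z_Q=a_iX_Q,\quad a_i=\frac\kappa{\varrho\,l_i!}\quad\text{for }Q\in\Dy_{l_i}.
\]
Different balls involve different variables $z_Q$, so the rounds are independent. All the balls $2B$ lie in a set of diameter $CR<1/2$. Hence the formula for $y_w$ and the independence also hold in the periodic case, where cubes are understood modulo $\Z^n$.

We now let the $z_Q$ take arbitrary values. Consider a ball $B$, and let $o$ be the center of its cell. For each active cube $Q$ of $B$, let $x_Q$ be one of the selected points in $Q$. For $\iota\in\{0,1\}$ define
\begin{align*}
z^\iota_{Q_1(w)}&=o+(\delta_1w_1/q,\ \iota2^{-K/2})-\Theta(x_{Q_1(w)}),\\
z^\iota_{Q_i(w)}&=(\delta_iw_i/q,\ 0)+\Theta(x_{Q_{i-1}(w)})-\Theta(x_{Q_i(w)}),\qquad2\le i\le J.
\end{align*}
Each right-hand side depends only on the cube $Q_i(w)$, so this is well defined. The sum over $i$ telescopes, and
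\begin{equation}\label{eq-model}
\{y_w(z^\iota):w\in\Sigma^J\}=o+Y_\iota.
\end{equation}
Let $t_1=1$ and $t_i=q^i/2$ for $i\geq2$. For active $Q\in\Dy_{l_i}$ we have $|z_Q^\iota|_\infty\le2$ if $i=1$, and $|z_Q^\iota|_\infty\le C2^{-q^i}/\varrho$ if $i\geq2$. Also $\log(l_i!)\le Cq^{i+1}\log q$. So for large $q$,
\begin{equation}\label{eq-sizes}
|z_Q^\iota|_\infty\le6\eu^{-t_i},\qquad6\eu^{-q^3t_i}\le a_i\le1/2.
\end{equation}

\step{4}{One round observes a quarter of any subspace}
Let $\mathcal V$ be the space of polynomials of degree at most $N$, with the $L^2$ norm $|\cdot|_{\mathcal V}$ of the normalized Lebesgue measure on $[-H,H]^n$. Its dimension is at most $q^C$. Expansion in Legendre polynomials gives
\[
|P|_{\mathcal V}\le\sup_{[-H,H]^n}|P|\le(N+1)^n|P|_{\mathcal V}.
\]
By Bernstein's inequality on ellipses, applied in each variable, at complex points within a bounded distance of $[-H,H]^n$ we have
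\begin{equation}\label{eq-bern}
|P|\le\eu^{CN/\sqrt H}\sup_{[-H,H]^n}|P|=\eu^{Ck/q}\sup_{[-H,H]^n}|P|.
\end{equation}

Fix a round, and let $z$ be the list of its scalar variables, of which there are at most $q^C$. Define a linear map $O(z)$ from $\mathcal V$ to a Hermitian space of dimension at most $q^C$ by
\[
O(z)P=\eu^{-K}\big(\Delta^jP(y_w(z))\big)_{j\le k,\ w\in\Sigma^J,\ B\text{ in the round}}.
\]
It is holomorphic in $z$. By \eqref{eq-bern} and Cauchy's estimates, its norm is at most $1$ for complex $z$ with $|z|_\infty<7$. Next apply Lemma~\ref{lem-model} in each cell. By \eqref{eq-bern}, the error term is at most $2^{-k}\eu^{Ck/q}\sup_{[-H,H]^n}|P|$, and it can be absorbed. With \eqref{eq-model} we obtain
\begin{equation}\label{eq-two}
\max_{\iota\in\{0,1\}}|O(z^\iota)P|\geq\eu^{-L}|P|_{\mathcal V},\qquad L=CqK.
\end{equation}

Let $V\subset\mathcal V$ be a subspace of dimension $d\geq1$, and let $\ell=\lceil d/2\rceil$. For each $\iota$, consider the span of the singular vectors of $O(z^\iota)|_V$ whose singular values are less than $\eu^{-L}$. By \eqref{eq-two}, these two subspaces of $V$ meet only at $0$. So for one value of $\iota$, the map $O(z^\iota)|_V$ has at least $\ell$ singular values $\geq\eu^{-L}$. Let $(v_a)_{a\le\ell}$ and $(u_a)_{a\le\ell}$ be corresponding orthonormal singular vectors in $V$ and in the target, and set
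\[
F(z)=\det\big(\langle O(z)v_a,u_b\rangle\big)_{a,b\le\ell}.
\]
Then $|F|\le1$ for $|z|_\infty<7$, and $|F(z^\iota)|\geq\eu^{-L\ell}$. By \eqref{eq-sizes}, Lemma~\ref{lem-transfer} applies with $\Gamma=q^3$ and $\eta=q^{-A-1}$. With probability at least $1-\eta$, the random value of $z$ therefore satisfies
\[
|F(z)|\geq\mathcal E^{-\ell/2},\qquad\mathcal E=\exp(Cq^4K\log q),
\]
where $C$ does not depend on $V$. Let $1\geq\sigma_1\geq\sigma_2\geq\cdots$ be the singular values of $O(z)|_V$. Since $|F(z)|\le\sigma_1\cdots\sigma_\ell\le(\sigma_{\lceil\ell/2\rceil})^{\ell/2}$, at least $d/4$ of them are $\geq1/\mathcal E$. Thus, with probability at least $1-\eta$, there is a subspace $V'\subset V$ with
\begin{equation}\label{eq-quarter}
\dim V'\le\tfrac34\dim V,\qquad\operatorname{dist}(P,V')\le\mathcal E\,|O(z)P|\quad\text{for all }P\in V.
\end{equation}

\step{5}{Conclusion}
Let $O_\nu$ be the random operator of round $\nu$. We claim that for $0\le\nu\le q$ and each fixed subspace $V$ of dimension less than $(4/3)^\nu$, with probability at least $1-\nu\eta$,
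\[
|P|_{\mathcal V}\le(3\mathcal E)^\nu\max_{1\le\nu'\le\nu}|O_{\nu'}P|\quad\text{for all }P\in V.
\]
This is trivial if $V=\{0\}$, and in particular if $\nu=0$. Otherwise fix a value of the variables of round $\nu$ for which \eqref{eq-quarter} holds. The earlier rounds are independent of these variables, so the induction hypothesis applies to $V'$. Let $P\in V$, let $M=\max_{\nu'\le\nu}|O_{\nu'}P|$, and write $P=P'+P''$ with $P'\in V'$ and $|P''|_{\mathcal V}\le\mathcal EM$. Then $|O_{\nu'}P'|\le2\mathcal EM$ for $\nu'<\nu$. Hence $|P|_{\mathcal V}\le(3\mathcal E)^{\nu-1}2\mathcal EM+\mathcal EM$, and Fubini's theorem gives the claim.

We apply the claim to $V=\mathcal V$, for which $\nu\le C\log q$ rounds suffice. For large $q$ we have $(3\mathcal E)^\nu\le\exp(q^5K)=\eu^{N/q}$ and $\nu\eta\le q^{-A}$. All the points $\Phi(x_w)$ belong to $\Phi(Z)\cap\Bx$. So \eqref{eq-good} has conditional probability at least $1-q^{-A}$, whatever the values of the variables on which we conditioned.
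\end{proof}

\subsection{From good boxes to null-controllability}

\begin{proof}[Proof of Theorem~\ref{thm-generic}]
\step{1}{Choice of $\Phi$}
Consider the countably many pairs $(\beta,J)$ with $\beta>\beta(\omega)$ rational and $J>\max(1,17\beta)$. We want $\Phi$ such that, for each pair, all boxes are good when $q$ is large. A unit cube contains at most $Cq^{nJ/\beta}$ boxes. In the periodic case, Proposition~\ref{prop-good} and the Borel--Cantelli lemma show that almost every $\Phi$ works.

In the general case, let $\epsilon_1>0$. For $a\in\Z^n$, let $\mathcal G_a$ be the event that for every pair and every $q\geq q_0(\beta,J)$, all boxes in $a+[0,1]^n$ are good. By Proposition~\ref{prop-good} we can choose the thresholds $q_0(\beta,J)$ so that $\mathbb P(\mathcal G_a)\geq1-\epsilon_1$ for all $a$. Since $|\Phi-\mathrm{id}|\le1$, the event $\mathcal G_a$ depends only on the $X_Q$ with $Q$ within a bounded distance of $a$. It is therefore independent of the family of all other $\mathcal G_{a'}$, apart from at most $d_n$ of them, where $d_n$ depends only on $n$. If $\eu\,\epsilon_1(d_n+1)\le1$, the Lov\'asz local lemma \cite[Chapter 5]{AS} shows that every finite intersection of the $\mathcal G_a$ is nonempty. They are closed subsets of a compact space, so they have a common point. This point defines $\Phi$.

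\step{2}{The spectral estimate}
Fix a pair $(\beta,J)$ and a large $q$. Let $f\in PW_\lambda$ with $\lambda R\le K$. For each box, put $M_\Bx=\sup_{\DD(x_\Bx,20R)}|f|$. The mean value inequality and the bound $\|f(\cdot+\iu y)\|\le\eu^{\lambda|y|}\|f\|$ give
\begin{equation}\label{eq-PP}
R^n\sum_\Bx M_\Bx^2\le\eu^{CK}\|f\|^2.
\end{equation}
Let $P$ be the Taylor polynomial of degree $N$ of $f$ at $x_\Bx$. Then $|f-P|\le10^{-N}M_\Bx$ on $\DD(x_\Bx,2R)$. By Cauchy's estimates, $|(\varrho^2\Delta)^j(f-P)|\le\eu^{-2N}M_\Bx$ on $\Bx$ for $j\le k$.

Let $y=\Phi(c_Q)\in\Bx$, with $Q$ heavy. The set $\Phi(\omega\cap Q)$ has measure at least $\eu^{-Cl_*}$ and lies within distance $C2^{-l_*}$ of $y$. On it, $(\varrho^2\Delta)^jf$ differs from its value at $y$ by at most $C2^{-l_*}R^{-1}k^{Ck}M_\Bx\le\eu^{-2N}M_\Bx$. So \eqref{eq-good} gives
\[
\sup_\Bx|f|\le\eu^{Cl_*}\max_{j\le k}\|(\varrho^2\Delta)^jf\|_{\Phi(\omega)\cap2\Bx}+\eu^{-N}M_\Bx,
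\]
where $2\Bx$ is the concentric cube of side $4R$. We square, multiply by $(2R)^n$ and sum over the boxes. Since $N=q^6K$, \eqref{eq-PP} lets us absorb the last term. As $(\varrho\lambda)^{2j}\le K^{2k}$, we obtain
\begin{equation}\label{eq-specPhi}
\|f\|\le\exp(Cq^{J+7})\max_{j\le k}\|(\lambda^{-2}\Delta)^jf\|_{\Phi(\omega)},\qquad f\in PW_\lambda,\quad\lambda\le K/R.
\end{equation}

\step{3}{Conclusion}
The ratio $K/R$ is comparable to $q^{J+J/\beta-17}$. Given a large $\lambda$, take the least $q$ with $\lambda\le K/R$. Then \eqref{eq-specPhi} shows that $\Phi(\omega)$ satisfies $\Sp(\lambda,\lceil C\lambda^b\rceil)$ with
\[
b=\frac{J+7}{J+J/\beta-17}.
\]
As $J\to\infty$, $b$ tends to $\beta/(1+\beta)$. So if $s>\beta(\omega)/(1+\beta(\omega))$, one of our pairs has $b<s$. The set $\Phi(\omega)$ is thick, and Proposition~\ref{prop-S-to-obs} applies.
\end{proof}

\subsection{Control without deformation}
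Let $\mathcal H^a_\infty$ denote the $a$-dimensional Hausdorff content, and $\mathbb B_r$ the ball of radius $r$ centered at the origin of $\R^{n+1}$. The next result is used only for Theorem~\ref{thm-det} and, through it, for Theorem~\ref{thm-sharp}(1).

\begin{theorem}[Foster and Gallegos, Theorem 1 in \cite{FG}]\label{thm-FG}
Let $\delta,c>0$. There are $C>0$ and $\vartheta\in(0,1)$ such that, if $U$ is harmonic in $\mathbb B_4$ and $E\subset\mathbb B_2$ satisfies $\mathcal H_\infty^{n-1+\delta}(E)\geq c$, then
\[
\sup_{\mathbb B_2}|\nabla U|\le C\big(\sup_E|\nabla U|\big)^\vartheta\big(\sup_{\mathbb B_4}|\nabla U|\big)^{1-\vartheta}.
\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm-det}]
\step{1}{A local estimate}
Assume that \eqref{eq-pthick} holds for the ball $B=B(0,1)$ with density $\gamma$, and let $\omega_0=\omega\cap B$. We claim that there are $C>0$ and $\theta\in(0,1)$, depending only on $n,p,\epsilon$, such that every $U$ harmonic in $\mathbb B_6$ satisfies
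\begin{equation}\label{eq-local}
\sup_{x\in B}|U(x,0)|\le C\gamma^{-3/2}\|U\|_{L^2(\omega_0\times(0,1))}^\theta\|U\|_{L^2(\mathbb B_6)}^{1-\theta}.
\end{equation}
We may take $U$ real with $\|U\|_{L^2(\mathbb B_6)}=1$, so that $\|U\|_{C^2(\mathbb B_5)}\le C$. The number $\eta=\|U\|_{L^2(\omega_0\times(0,1))}$ is positive by analyticity, and we may assume it small. Choose $h=2^{-l}$ comparable to $\eta^{2/(n+5)}$. Let $E$ be the closure of the union of the cubes $Q\in\Dy_l$ with $\Leb(\omega_0\cap Q)\geq3^{-n}\gamma\Leb(Q)$. Then $E\subset B(0,3/2)$ and $\Leb(\omega_0\setminus E)<\gamma\Leb(B)$.

Suppose finitely many balls of radii $r_i\le1/8$ meet $E$ and cover it. Let $\phi$ be the maximum of the piecewise linear radial cutoffs between these balls and their doubles. Then $\int|\nabla\phi|^p\le C\sum r_i^{n-p}$, so \eqref{eq-pthick} forces $\sum r_i^{n-p}\geq c$. Hence $\mathcal H_\infty^{n-p}(E)\geq c$. Taking the product of a Frostman measure \cite[Theorem 8.8]{Mat} with Lebesgue measure gives $\mathcal H_\infty^{n+1-p}(E\times[0,1])\geq c$.

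Let $Q$ be one of the cubes forming $E$, and let $I\subset[0,1]$ be an interval of length $h$. On $Q\times I$, $U$ differs by $O(h^2)$ from its affine Taylor polynomial $U_1$ at the center. For small $c$, the slab $\{|U_1|<c\gamma h|\nabla U_1|\}$ contains at most half of the measure of $(\omega_0\cap Q)\times I$. The rest contains a point where
\[
|U|\le C\eta(\gamma h^{n+1})^{-1/2}\le C\gamma^{-1/2}h^2.
\]
Therefore $|\nabla U_1|\le C\gamma^{-3/2}h$, and so $|\nabla U|\le C\gamma^{-3/2}h$ on $E\times[0,1]$. Theorem~\ref{thm-FG} with $\delta=2-p$ gives $|\nabla U|\le C\gamma^{-3/2}h^\vartheta$ on $\mathbb B_2$. Together with the bound on $U$ at one point, this proves \eqref{eq-local}.

\step{2}{Conclusion}
Let $b=\beta/(1+\beta)$. For large $\lambda$ put $r=\lambda^{b-1}$, so that $\lambda r=r^{-\beta}=\lambda^b$. For $f\in PW_\lambda$, the function $U(\cdot,y)=\cosh(y|D_x|)f$ is harmonic in $\R^{n+1}$, and $\|U(\cdot,y)\|\le\eu^{\lambda|y|}\|f\|$. We apply \eqref{eq-local}, rescaled, on balls of radius $r$ centered on a lattice and covering $\R^n$, and sum by H\"older's inequality. After dividing by $\|f\|^{1-\theta}$ and taking the power $1/\theta$,
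\[
\|f\|\le\eu^{C\lambda^b}\sup_{0<y<r}\|U(\cdot,y)\|_\omega\le\eu^{C\lambda^b}\sum_{j\geq0}\frac{(\lambda r)^{2j}}{(2j)!}\|(\lambda^{-2}\Delta)^jf\|_\omega.
\]
The terms of the series with $j>m$ add up to at most $4^{-m}\eu^{2\lambda^b}\|f\|$. They can be absorbed if $m=\lceil C_0\lambda^b\rceil$ with $C_0$ large. This gives $\Sp(\lambda,m)$, in fact for all $f\in PW_\lambda$, and Proposition~\ref{prop-S-to-obs} applies.
\end{proof}

\section{Necessary condition}\label{sec-nec}

In this section constants depend only on $n$, and we write $f_j=(\lambda^{-2}\Delta)^jf$. We first construct a large space of functions concentrated in the unit ball.

\begin{lemma}\label{lem-space}
There is $C_1>0$ such that for all large $m$ and $\lambda=C_1m$, the space $\mathcal A_\lambda$ has a subspace $\mathcal W$ of dimension $m^n$ on which
\[
\big\||x|^nf_j\big\|_{L^2(|x|\geq1)}\le\eu^{-3m}\|f\|,\qquad0\le j\le m.
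\]
\end{lemma}

\begin{proof}
Fix $W$ with $\widehat W\in C_c^\infty(B(0,1))$ and $|W|\geq1$ on $[-\pi,\pi]^n$. Let $\mu=4(n+1)m$, and consider the functions
\[
F(y)=\eu^{\iu\mu y_1/2}\,W(y)^m\sum_{a\in\{0,\dots,m-1\}^n}c_a\eu^{\iu a\cdot y}.
\]
They belong to $\mathcal A_\mu$ and satisfy $\|F\|^2\geq\sum|c_a|^2$. Hence $|F(y)|\le C^m(1+|y|)^{-m}\|F\|$ for $|\operatorname{Im}y|_\infty\le1$. For $j\le m$ we have $n^j(2j)!\le\mu^{2j}$, so by Cauchy's estimates $(\mu^{-2}\Delta)^jF$ obeys a bound of the same form on $\R^n$. Take $f(x)=F(Lx)$ and $\lambda=L\mu$. For $m\geq2n$, the norm to be estimated is at most $C^mL^{n/2-m}\|f\|$, and it suffices to fix $L$ large.
\end{proof}

\begin{prop}\label{prop-S-to-thick}
There are $\epsilon_0,m_0>0$ with the following property. If $\omega$ satisfies $\Sp(\lambda,m)$ with $m\geq m_0$, then \eqref{eq-pthick} holds for all $x$ and $\phi$, with $p=n$, $\epsilon=\epsilon_0$, $r=C_1m/\lambda$ and $\gamma(r)=\eu^{-3m}$.
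\end{prop}

\begin{proof}
After a translation and a dilation, $x=0$, $r=1$ and $\lambda=C_1m$. Let $B=B(0,1)$. Suppose that $\phi$ vanishes outside $2B$, that $\int|\nabla\phi|^n\le\epsilon_0$, and that
\begin{equation}\label{eq-contra}
\Leb(\omega\cap B\cap\{\phi<1\})<\eu^{-3m}\Leb(B).
\end{equation}
We will find $f\in\mathcal W$ that violates $\Sp(\lambda,m)$.

\step{1}{Discretizing the capacity}
Let $\phi=\sum_{l\geq0}\phi_l$ be an inhomogeneous Littlewood--Paley decomposition. For $Q\in\Dy_l$, put $a_Q=\sup_Q|\phi_l|$. We use the Plancherel--P\'olya inequality, then the embedding $W^{1,n}\subset B^1_{n,n}$, which holds for $n\geq2$ (see \cite{Tri} for both), and Poincar\'e's inequality:
\begin{equation}\label{eq-besov}
\sum_{l\geq0}\sum_{Q\in\Dy_l}a_Q^n\le C\sum_{l\geq0}2^{nl}\|\phi_l\|_{L^n}^n\le C\epsilon_0.
\end{equation}
In particular $\|\sum_{l\geq5m}\phi_l\|_{L^n}\le C2^{-5m}$. So the set $E=\{|\sum_{l\geq5m}\phi_l|>1/2\}$ has measure at most $\eu^{-6m}$ for large $m$. Let $\mathcal T$ be the family of dyadic cubes in $[-1,1)^n$ of generation $0\le l<5m$. Then
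\begin{equation}\label{eq-half}
\sum_{Q\in\mathcal T,\ Q\ni x}a_Q\geq\frac12\qquad\text{for }x\in(B\cap\{\phi\geq1\})\setminus E.
\end{equation}

\step{2}{The entropy cost of one cube}
For $Q\in\Dy_l$ and $f\in\mathcal W$, set
\[
|f|_Q=\max_{j\le m}\ \sup_{\DD(c_Q,\,2\cdot2^{-l})}|f_j|,\qquad|f|_Q'=\max_{j\le m}\ \sup_{\DD(c_Q,\,\frac54\cdot2^{-l})}|f_j|.
\]
If $\tilde Q$ is a child of $Q$, then $|f|_{\tilde Q}\le|f|'_Q\le|f|_Q$. We claim that for every integer $0\le k\le m$, a subset of $\mathcal W$ of diameter at most $\eta$ for $|\cdot|_Q$ can be split into at most $\exp(Cmk^n)$ parts of diameter at most $\eu^{-k}\eta$ for $|\cdot|_Q'$.

This is trivial for $k=0$. For $k\geq1$, let $\Pi f=(P_0,\dots,P_m)$, where $P_j$ is the Taylor polynomial of $f_j$ at $c_Q$ of degree less than $6k$. We use $|\cdot|'_Q$ also for the corresponding norm on $(m+1)$-tuples of functions. Expansion in homogeneous polynomials gives
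\begin{equation}\label{eq-taylor}
|(f_j)_j-\Pi f|'_Q\le\tfrac83\big(\tfrac58\big)^{6k}|f|_Q\le\tfrac12\eu^{-k}|f|_Q.
\end{equation}
Since $\Delta f_j=\lambda^2f_{j+1}$, the polynomial $P_{j+1}$ determines $\Delta P_j$. It therefore determines $P_j$ up to a harmonic polynomial of degree less than $6k$. These form a space of dimension at most $2(6k)^{n-1}$, so
\[
\operatorname{rank}\Pi\le(6k)^n+2m(6k)^{n-1}\le Cmk^{n-1}.
\]
By \eqref{eq-taylor}, the image of our subset under $\Pi$ has diameter at most $2\eta$ for $|\cdot|'_Q$. By comparing volumes, it splits into at most $(C\eu^k)^{2\operatorname{rank}\Pi}$ parts of diameter at most $\frac12\eu^{-k}\eta$. Another use of \eqref{eq-taylor} proves the claim.

\step{3}{Pigeonhole}
As $\mathcal W\subset PW_{C_1m}$, there is $C_2$ such that $|f|_Q\le\frac12\eu^{C_2m}\|f\|$ for all $Q\in\Dy_0$. Put $k_Q=\lfloor2(C_2+9)ma_Q\rfloor$. By \eqref{eq-besov}, $\sum_Qk_Q^n\le C\epsilon_0m^n$. In particular $k_Q\le m$ if $\epsilon_0$ is small.

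The unit ball of $\mathcal W$ contains an $\eu^{-m}$-separated set with at least $\exp(2m^{n+1})$ elements. Go through the cubes $Q\in\mathcal T$ from the largest to the smallest. At each cube, split the current set by Step~2 with $k=k_Q$, and keep a largest part. After $Q$ has been treated, the current set has diameter at most $\exp(C_2m-\sum_{Q'\supseteq Q}k_{Q'})$ for $|\cdot|'_Q$, the sum being over $Q'\in\mathcal T$. At the end, at least $\exp((2-C\epsilon_0)m^{n+1})$ elements remain. We fix $\epsilon_0$ so that this is at least $2$.

Let $g$ be the difference of two remaining elements, so that $\|g\|\geq\eu^{-m}$. For $x$ as in \eqref{eq-half}, we have $\sum_{Q\in\mathcal T,\,Q\ni x}k_Q\geq(C_2+9)m-5m$, and hence $|g_j(x)|\le\eu^{-4m}$. Thus $f=g/\|g\|$ satisfies $|f_j|\le\eu^{-3m}$ on $(B\cap\{\phi\geq1\})\setminus E$ for all $j\le m$.

\step{4}{Conclusion}
By \eqref{eq-contra} and Step~1, the rest of $\omega\cap B$ has measure at most $C\eu^{-3m}$. There we use $|f_j|\le C\lambda^{n/2}$. Outside $B$ we use Lemma~\ref{lem-space}. For large $m$ we get $\|f_j\|_\omega\le\eu^{-5m/4}$ for all $j\le m$, while $\|f\|=1$. This contradicts $\Sp(\lambda,m)$.
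\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-nec}]
Let $s<1$. For small $r$, take
\[
m=\big\lceil(20TC_1^sr^{-s})^{1/(1-s)}\big\rceil,\qquad\lambda=C_1m/r.
\]
Both are large, and $m\geq20T\lambda^s$. Propositions~\ref{prop-obs-to-S} and~\ref{prop-S-to-thick} give \eqref{eq-pthick} with $\gamma(r)=\eu^{-3m}$, as required.

Let $s=1$ and $r>0$. We use null-controllability in time $T=r/(20C_1)$. With $\lambda=C_1m/r$ we have $m=20T\lambda$, so the same two propositions apply once $m=m(r)$ is large enough.
\end{proof}

\section{Examples}\label{sec-ex}

\subsection{Computing the thickness exponents}

\begin{lemma}\label{lem-bilip}
If $\omega$ is $p$-thick with respect to $\gamma$ and $\Psi$ is an $L$-bi-Lipschitz homeomorphism of $\R^n$, then $\Psi(\omega)$ is $p$-thick with respect to $r\mapsto L^{-2n}\gamma(r/L)$.
\end{lemma}

\begin{proof}
Let $\phi$ vanish outside $B(\Psi(x),2r)$. Let $\chi$ be the piecewise linear radial cutoff between $B(x,r/L)$ and $B(x,2r/L)$. By Poincar\'e's inequality, $\tilde\phi=\chi\cdot(\phi\circ\Psi)$ satisfies $\|\nabla\tilde\phi\|_{L^p}\le C_L\|\nabla\phi\|_{L^p}$. Apply \eqref{eq-pthick} to $\tilde\phi$ on $B(x,r/L)$, and take the image under $\Psi$.
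\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-crit}]
Thick sets are control sets for $s>1$ \cite{AB}. For $s_c(\omega)<s\le1$, combine Propositions~\ref{prop-obs-to-S} and~\ref{prop-S-to-obs}. The lower bound on $s_c(\Psi(\omega))$ follows from Theorem~\ref{thm-nec} and Lemma~\ref{lem-bilip}. It is attained by Theorem~\ref{thm-generic} if $\beta(\omega)<\infty$, and by the identity otherwise.
\end{proof}

Write $n'=n/(n-1)$. For $0<\alpha<n'$, define $\alpha^*$ by $1/\alpha^*=1/\alpha-1/n'$. Then
\begin{equation}\label{eq-alpha}
\frac{\alpha^*}{1+\alpha^*}=\frac{n\alpha}{n+\alpha}.
\end{equation}
This quantity increases with $\alpha$, and the right-hand side equals $s$ at $\alpha=ns/(n-s)$.

\begin{lemma}\label{lem-lower}
\leavevmode
\begin{enumerate}
\item A set that is thick of order $\alpha<n'$ is conformally thick of order $\alpha^*$.
\item If $1\le d<n$ and $\omega'\subset\R^d$ is thick of order $\alpha$, then $\omega'\times\R^{n-d}$ is $p$-thick of order $\alpha$ for every $p>d$.
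\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\phi$ satisfy the hypothesis of \eqref{eq-pthick} with $p=n$. By Poincar\'e's inequality, $\int|\phi|\le C\epsilon^{1/n}r^n$. Let $\rho=\delta r^{\alpha^*/\alpha}$ with $\delta$ small. The ball $B(x,r)$ contains at least $c(r/\rho)^n$ disjoint balls of radius $\rho$. If $\epsilon$ is small, Markov's inequality gives one of them, $B'$, on which the mean of $|\phi|$ is at most $1/2$ and $\|\nabla\phi\|_{L^n(B')}\le\rho/r$. By Trudinger's inequality \cite{Tru},
\[
\frac{\Leb(B'\cap\{\phi\geq1\})}{\Leb(B')}\le C\exp\big(-c(r/\rho)^{n'}\big)=C\exp\big(-c\delta^{-n'}r^{-\alpha^*}\big).
\]
The density of $\omega$ in $B'$ is at least $\exp(-C\delta^{-\alpha}r^{-\alpha^*})$. Since $\alpha<n'$, we can fix $\delta$ so that $\phi<1$ on at least half of $\omega\cap B'$. This gives \eqref{eq-pthick} with $\gamma(r)=\exp(-Cr^{-\alpha^*})$.

(2) Write $x=(x',x'')\in\R^d\times\R^{n-d}$. For at least half of the $y\in B(x'',r/2)$ we have $\int_{\R^d}|\nabla\phi(\cdot,y)|^p\le C\epsilon r^{d-p}$. For these $y$, Morrey's inequality gives $|\phi(\cdot,y)|\le C\epsilon^{1/p}<1$ if $\epsilon$ is small. We conclude by the thickness of $\omega'$ in $B(x',r/2)$.
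\end{proof}

Our examples are built from the periodic open sets
\[
\omega_{d,\alpha}=\bigcup_{l\geq0}\ \bigcup_{x\in2^{-l}\Z^d}B\Big(x,\frac{2^{-l}}{10}\exp(-2^{\alpha l})\Big)\subset\R^d,\qquad d\geq1,\ \alpha>0.
\]
They are thick of order $\alpha$, since every small ball of radius $r$ contains one of these balls with $2^{-l}$ comparable to $r$.

\begin{prop}\label{prop-ex}
Let $x_0=(1/3,\dots,1/3)$.
\begin{enumerate}
\item The density of $\omega_{d,\alpha}$ in $B(x_0,r)$ is at most $C\exp(-(5r)^{-\alpha})$.
\item If $\alpha<n'$, then $\beta(\omega_{n,\alpha})=\alpha^*$.
\item If $p=n$ and $\alpha>n'$, or if $p<n$, then $\omega_{n,\alpha}$ is not $p$-thick with respect to any $\gamma$.
\end{enumerate}
\end{prop}

\begin{proof}
The point $x_0$ is at distance at least $2^{-l}/3$ from $2^{-l}\Z^d$. So a ball of generation $l$ can meet $B(x_0,r)$ only if $2^{-l}\le5r$, and at most $C(2^lr)^d$ of them do. The balls of generations $l\geq L$ therefore have density at most $C\exp(-2^{\alpha L})$ in $B(x_0,r)$. This proves (1).

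Let $d=n$. For each ball of generation $l<L$ that meets $B(x_0,r)$, take the logarithmic cutoff between it and the concentric ball of radius $2^{-l}/10$. Let $\phi$ be their maximum. It vanishes outside $B(x_0,2r)$, the density of $\omega_{n,\alpha}\cap\{\phi<1\}$ in $B(x_0,r)$ is at most $C\exp(-2^{\alpha L})$, and by \eqref{eq-logcut},
\[
\int|\nabla\phi|^n\le Cr^n\sum_{l<L}2^{nl(1-\alpha/n')}.
\]
If $\alpha<n'$, then for any $\epsilon>0$ and small $r$ this is at most $\epsilon$ for some $L$ with $2^{\alpha L}\geq c_\epsilon r^{-\alpha^*}$. So $\beta(\omega_{n,\alpha})\geq\alpha^*$, and Lemma~\ref{lem-lower} gives equality.

If $\alpha>n'$, the energy is at most $Cr^n$ for all $L$. If $p<n$, we use instead the piecewise linear cutoffs between the balls and their doubles, and get $\int|\nabla\phi|^p\le Cr^n$ for all $L$. In both cases the hypothesis of \eqref{eq-pthick} holds for small $r$. Letting $L\to\infty$ proves (3).
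\end{proof}

\subsection{Sharpness}

\begin{proof}[Proof of Theorem~\ref{thm-thick}]
Part (1) follows from Lemma~\ref{lem-lower}(1), \eqref{eq-alpha} and Theorem~\ref{thm-generic}. For part (2) take $\omega_{n,\alpha}$. When $s<1$, first decrease $\alpha$, if necessary, so that $ns/(n-s)<\alpha<n'$. Then apply Proposition~\ref{prop-ex}, Lemma~\ref{lem-bilip} and Theorem~\ref{thm-nec}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-sharp}]
(1) Choose $ns/(n-s)<\alpha_2<\alpha_1<s/(1-s)$, with $\alpha_2<n'$ if $s<1$. We have just seen that $\omega_2=\omega_{n,\alpha_2}$ is not a control set. The set $\omega_1=\omega_{1,\alpha_1}\times\R^{n-1}$ is one, by Lemma~\ref{lem-lower}(2) with $p=3/2$ and Theorem~\ref{thm-det}. Proposition~\ref{prop-ex}(1) gives the comparison of the measures.

(2) Choose $2s/(2-s)<\beta<s/(1-s)$, with $\beta<2$ if $s<1$. By Lemma~\ref{lem-lower}(2), the set $\omega=\omega_{2,\beta}\times\R^{n-2}$ is $p$-thick of order $\beta$ for every $p>2$.

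If $\omega$ satisfies $\Sp(\lambda,m)$, then so does $\omega_{2,\beta}$ in $\R^2$. Indeed, test the estimate on $f(x')g(\delta x'')$, where $\widehat f$ is supported in the interior of the annulus and $0\neq g\in PW_1$. Then let $\delta\to0$, and conclude by density. The proof of Theorem~\ref{thm-nec} uses null-controllability only through the estimates $\Sp(\lambda,m)$. So if $\omega$ were a control set, $\omega_{2,\beta}$ would satisfy the conclusion of that theorem in dimension $2$. This contradicts Proposition~\ref{prop-ex}.

(3) Take $\Phi(\omega_{n,\alpha})$ with $\alpha<ns/(n-s)$ and $\Phi$ given by Theorem~\ref{thm-thick}(1). Then apply Proposition~\ref{prop-ex}(3) and Lemma~\ref{lem-bilip}.
\end{proof}

\appendix
\section{The fractional heat equation on the torus}

We identify a subset of $\T^n=\R^n/\Z^n$ with its periodic lift. Definition~\ref{def-pthick} then applies to it, and the periodic random deformation is a diffeomorphism of $\T^n$.

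\begin{theorem}
Theorem~\ref{thm-generic}, in its almost sure form, and Theorems~\ref{thm-det} and~\ref{thm-nec} hold for the equation \eqref{eq-E} posed on $\T^n$.
\end{theorem}

\begin{proof}
Define $\Sp(\lambda,m)$ on $\T^n$ with trigonometric polynomials. Section~\ref{sec-spec} uses only the functional calculus and the inequality $\|g\|\le C\|g\|_\omega$ below a fixed frequency. On $\T^n$ this inequality concerns a finite-dimensional space of analytic functions, and it holds whenever $\Leb(\omega)>0$. So Propositions~\ref{prop-obs-to-S} and~\ref{prop-S-to-obs} are valid on $\T^n$.

The spectral estimates of Section~\ref{sec-suff} were proved on the whole of $PW_\lambda$. Let $f$ be a trigonometric polynomial with frequencies of modulus at most $\lambda$, and let $0\neq g\in PW_1$. We apply those estimates, at frequency $\lambda+1$, to $f(x)g(\delta x)$. For a periodic set $\omega$ and a bounded periodic function $h$,
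\[
\delta^n\|h\,g(\delta\,\cdot)\|_\omega^2\longrightarrow\|g\|^2\int_{\T^n}\mathbf 1_\omega|h|^2\qquad\text{as }\delta\to0.
\]
The terms in which a derivative falls on $g(\delta x)$ carry an extra factor $\delta$. In the limit we obtain the same spectral estimates on $\T^n$, and hence both sufficient conditions.

For the necessary condition, it suffices to prove Proposition~\ref{prop-S-to-thick} on $\T^n$ when $r\le1/4$. Take the function $f$ constructed in its proof, scaled back to $B(x,r)$ and normalized in $L^2(\R^n)$, and let $f^{\mathrm{per}}=\sum_{a\in\Z^n}f(\cdot+a)$. Its frequencies lie in the same annulus. By Lemma~\ref{lem-space} and the Cauchy--Schwarz inequality, for $j\le m$ the difference $f_j^{\mathrm{per}}-f_j$ has $L^2$ norm at most $C\eu^{-3m}$ on the unit cube centered at $x$. So $f^{\mathrm{per}}$ has norm at least $1/2$ on $\T^n$, while each $f_j^{\mathrm{per}}$ has norm at most $2\eu^{-5m/4}$ on $\omega$. This contradicts $\Sp(\lambda,m)$ for large $m$.
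\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} N. Alon and J. Spencer, \emph{The Probabilistic Method}, 4th ed., Wiley, 2016.

\bibitem{AB} P. Alphonse and J. Bernier, Smoothing properties of fractional Ornstein--Uhlenbeck semigroups and null-controllability, \emph{Bull. Sci. Math.} 165 (2020).

\bibitem{AK} P. Alphonse and A. Koenig, Null-controllability for weakly dissipative heat-like equations, arXiv:2212.14586.

\bibitem{AM} P. Alphonse and J. Martin, Stabilization and approximate null-controllability for a large class of diffusive equations from thick control supports, \emph{ESAIM Control Optim. Calc. Var.} 28 (2022).

\bibitem{BG} Yu. Brudnyi and M. Ganzburg, On an extremal problem for polynomials in $n$ variables, \emph{Math. USSR Izv.} 7 (1973).

\bibitem{BM} N. Burq and I. Moyano, Propagation of smallness and control for heat equations, \emph{J. Eur. Math. Soc.} 25 (2023).

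\bibitem{Ch} E. W. Cheney, \emph{Introduction to Approximation Theory}, McGraw-Hill, 1966.

\bibitem{Co} J.-M. Coron, \emph{Control and Nonlinearity}, American Mathematical Society, 2007.

\bibitem{EV} M. Egidi and I. Veseli\'c, Sharp geometric condition for null-controllability of the heat equation on $\R^d$ and consistent estimates on the control cost, \emph{Arch. Math.} 111 (2018).

\bibitem{Er} O. Eroshkin, Pluripolarity of manifolds, arXiv:0712.0028.

\bibitem{FG} B. Foster and J. M. Gallegos, Propagation of smallness near codimension two for gradients of harmonic functions, arXiv:2508.21214.

\bibitem{GLMO} A. W. Green, K. Le Balc'h, J. Martin and M.-A. Orsoni, On the dimension of observable sets for the heat equation, arXiv:2407.20954.

\bibitem{HK} A. Hartmann and A. Koenig, Control of the half-heat equation, arXiv:2502.15532.

\bibitem{Ho} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, Springer, 1983.

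\bibitem{HWW} S. Huang, G. Wang and M. Wang, Observability inequality, log-type Hausdorff content and heat equations, arXiv:2411.11573.

\bibitem{JL} D. Jerison and G. Lebeau, Nodal sets of sums of eigenfunctions, in \emph{Harmonic Analysis and Partial Differential Equations}, University of Chicago Press, 1999.

\bibitem{KMZ} T. Keleti, A. M\'ath\'e and O. Zindulka, Hausdorff dimension of metric spaces and Lipschitz maps onto cubes, \emph{Int. Math. Res. Not.} (2014).

\bibitem{Ko} A. Koenig, Lack of null-controllability for the fractional heat equation and related equations, \emph{SIAM J. Control Optim.} 58 (2020).

\bibitem{Kov} O. Kovrijkine, Some results related to the Logvinenko--Sereda theorem, \emph{Proc. Amer. Math. Soc.} 129 (2001).

\bibitem{La} D. A. Labutin, Pluripolarity of sets with small Hausdorff measure, \emph{Manuscripta Math.} 102 (2000).

\bibitem{LR} G. Lebeau and L. Robbiano, Contr\^ole exact de l'\'equation de la chaleur, \emph{Comm. Partial Differential Equations} 20 (1995).

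\bibitem{Le} B. Ya. Levin, \emph{Distribution of Zeros of Entire Functions}, American Mathematical Society, 1964.

\bibitem{Mal} E. Malinnikova, Propagation of smallness for solutions of generalized Cauchy--Riemann systems, \emph{Proc. Edinb. Math. Soc.} 47 (2004).

\bibitem{Mat} P. Mattila, \emph{Geometry of Sets and Measures in Euclidean Spaces}, Cambridge University Press, 1995.

\bibitem{Mi} L. Miller, A direct Lebeau--Robbiano strategy for the observability of heat-like semigroups, \emph{Discrete Contin. Dyn. Syst. Ser. B} 14 (2010).

\bibitem{Tri} H. Triebel, \emph{Theory of Function Spaces}, Birkh\"auser, 1983.

\bibitem{Tru} N. S. Trudinger, On imbeddings into Orlicz spaces and some applications, \emph{J. Math. Mech.} 17 (1967).

\bibitem{WWZZ} G. Wang, M. Wang, C. Zhang and Y. Zhang, Observable set, observability, interpolation inequality and spectral inequality for the heat equation in $\R^n$, \emph{J. Math. Pures Appl.} 126 (2019).

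\bibitem{Xi} S. Xie, Observability inequalities for heat equations with critical log-type Hausdorff content, arXiv:2612.09649.

\end{thebibliography}

\end{document}
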